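\documentclass[oneside,english]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\hk}{\widehat{\Bbbk}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sd}{\mathbf t}
\newcommand{\ssd}{\mathbf s}
\newcommand{\tB}{\widetilde B}
\newcommand{\Iu}{I_{\mathsf{uf}}}
\newcommand{\If}{I_{\mathsf f}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\hLP}{\widehat{\mathcal{LP}}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\can}{\mathbf L}
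\newcommand{\Inj}{\mathbf I}
\newcommand{\EE}{\mathbb E}
\newcommand{\frz}{\mathfrak f}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[Triangular bases from one congruence]{Triangular bases for cluster algebras from Lie theory\\ via one congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin proved that the quantum upper cluster algebras from Lie theory have common triangular bases, and that these bases are quasi-categorified in symmetric type. We give a short proof of this theorem.

We define the basis element of degree $m$ as the unique bar-invariant pointed series $\can_m$ with $\can_m\EE\equiv x^m$ modulo $q^{-1/2}$, where $\EE$ is the Donaldson--Thomas series of the seed. Triangularity, mutation invariance and finiteness follow by elementary arguments. The construction uses no quantum group and applies to every injective-reachable seed, so it also reproves the recent existence theorem of Fei and Liu.
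\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

One purpose of cluster algebras \cite{FZ02,BZ05} is to describe dual canonical bases and their analogs for other coordinate rings in Lie theory. Following the work of Berenstein and Zelevinsky on acyclic seeds \cite{BZ14}, Qin proposed the \emph{common triangular basis} as such an analog \cite{Qin17}. When it exists, it is unique and contains all quantum cluster monomials. For quantum unipotent cells it is the dual canonical basis \cite{Qin17,KKKO,KK,Qin20}.

In \cite{Qin24}, Qin carried this result from unipotent cells to almost all known cluster algebras from Lie theory. Recently Fei and Liu proved that the basis exists for every injective-reachable seed \cite{FL}. Our aim is a simpler proof of the main theorem of \cite{Qin24}.

\subsection{Main results}

Let $C$ be a symmetrizable generalized Cartan matrix. We say that a quantum seed \emph{comes from Lie theory} if its exchange matrix belongs to one of the following families, which are those covered by \cite[Theorem 1.1]{Qin24}. The quantization is arbitrary.
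\begin{enumerate}
\item Simply connected semisimple groups $G$, with the standard cluster structure.
\item Unipotent subgroups $N(w)$, unipotent cells $N^w$, and double Bruhat cells.
\item Double Bott--Samelson cells (decorated or half-decorated), Grassmannians, and braid varieties, including open Richardson and open positroid varieties.
\end{enumerate}

\begin{Thm}[{\cite[Theorem 1.1]{Qin24}}]\label{thm:main}
If $\sd$ comes from Lie theory, the quantum upper cluster algebra $\cU(\sd)$ has the common triangular basis $\can$. If $C$ is symmetric, $(\cU(\sd),\can)$ is quasi-categorified by a non-semisimple category.
\end{Thm}

For $G$, $N(w)$ and double Bott--Samelson cells, we also show that $\can$ restricts to a basis when the frozen variables are not inverted (Proposition \ref{prop:compact}). The other theorems of \cite{Qin24}, such as $\mathcal A=\cU$, are not treated here.

The first statement of Theorem \ref{thm:main} is a special case of the next result. Let $\EE$ be the series that conjugates the Laurent monomials of nonpositive degree into the cluster monomials of the seed $\sd[1]$ (Lemma \ref{lem:DT}).

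\begin{Thm}\label{thm:basis}
Let $\sd$ be an injective-reachable quantum seed. For each degree $m$, there is a unique bar-invariant $m$-pointed series $\can_m$ such that
\begin{equation}\label{eq:main}
\can_m\,\EE\equiv x^m \pmod{q^{-1/2}}.
\end{equation}
These series are Laurent polynomials, and they form the common triangular basis of $\cU(\sd)$.
\end{Thm}

The existence of the basis in this generality is due to Fei and Liu \cite{FL}. Our contribution is the proof.

\subsection{Strategy}

The proof of Theorem \ref{thm:basis} uses only the standard facts (F1) and (F2) on $g$-vectors and green to red sequences recalled in Section \ref{sec:prelim}. It rests on three observations.
\begin{enumerate}
\item Left multiplication by $x_i$ preserves \eqref{eq:main}. This is triangularity.
\item Remove from $\EE$ its part in a single variable $y_k$. What remains solves a recursion which is the same in $\sd$ and in $\mu_k\sd$. This gives mutation invariance.
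\item The expansion of $x^a\can_m$ is bounded from above in $\sd$ and from below in the seed preceding $\sd$. For large $a$, only monomials fit between the two bounds. This gives finiteness.
\end{enumerate}
For the categorical statement we start, as Qin does, from the known categorification of symmetric unipotent cells \cite{KKKO,KK}. We prove all the steps from there to Theorem \ref{thm:main}.

\begin{Rem}[Comparison with earlier proofs]
The existence proof in \cite{Qin24} depends on the unipotent case \cite{Qin20}, and hence on dual canonical bases, their twist automorphisms, and the cluster structure on quantum groups. It also depends on the basis theorem of \cite{QinTrop}. Our existence proof uses none of these.

The closest work is \cite{FL}. We share its plan: make a formal series bar-invariant, prove invariance under mutation, then bound the support. The proof in \cite{FL} uses a limit of products of cluster monomials for each degree, an auxiliary polarized seed, the degree--codegree correspondence of \cite{QinTrop}, and a reddening sequence for the opposite matrix. Here one linear recursion replaces the limits, and the other three ingredients are not needed.
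\end{Rem}

\begin{Rem}[Sources of ideas]
The series $\EE$ and its mutation rule are known from Donaldson--Thomas theory \cite{KS,Kel}, although we derive what we need directly. In physics $\EE$ is the spectrum generator. Right multiplication by it, and its factorization in two steps, appear in the work of Ambrosino and Gaiotto \cite{AG}. See also \cite{Gai} for related conjectures on upper cluster algebras. The correction for bar-invariance is the usual Kazhdan--Lusztig argument. The freezing operator, the subcategory in Section \ref{sec:cat}, the use of principal coefficients, and the insertion of an extra letter in Section \ref{sec:Lie} are ideas from \cite{Qin24}.
\end{Rem}

\subsection{Contents}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:basis} proves Theorem \ref{thm:basis}. Sections \ref{sec:operations} and \ref{sec:cat} treat changes of the seed and monoidal categories. Section \ref{sec:Lie} deduces Theorem \ref{thm:main}.

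\subsection{Convention}

Put $u=q^{-1/2}$, $\kk=\Z[u^{\pm1}]$, $\hk=\Z((u))$ and $\mm=u\Z[[u]]$. We will use the decomposition
\begin{equation}\label{eq:split}
\hk=\Z[u+u^{-1}]\oplus\mm .
\end{equation}
All products are the noncommutative ones. We write $[a]_+=\max(a,0)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum seeds}

A quantum seed $\sd$ has a finite vertex set $I=\Iu\sqcup\If$, an integer matrix $\tB=(b_{ik})_{i\in I,k\in\Iu}$, and a skew-symmetric integral form $\lambda$ on $\Z^I$. Let $f_i$ and $e_k$ be the unit vectors of $\Z^I$ and $\Z^{\Iu}$. As in \cite{BZ05}, we require $\lambda(f_i,\tB e_k)=-\delta_{ik}d_k$ with $d_k>0$. In particular $\tB$ is injective. Its $\Iu\times\Iu$ submatrix $B$ is the \emph{principal part}.

The quantum torus $\LP(\sd)$ has the $\kk$-basis $\{x^m\mid m\in\Z^I\}$, with $x^gx^h=u^{-\lambda(g,h)}x^{g+h}$. Put $x_i=x^{f_i}$, $y^n=x^{\tB n}$, $y_k=y^{e_k}$ and $\langle m,n\rangle=\sum_{k\in\Iu}d_km_kn_k$. Then
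\begin{equation}\label{eq:comm}
x^my^n=u^{\langle m,n\rangle}x^{m+\tB n},\qquad y^nx^m=u^{-\langle m,n\rangle}x^{m+\tB n}.
\end{equation}
A sum $\sum c_gx^g$ is \emph{bar-invariant} if all $c_g$ lie in $\Z[u+u^{-1}]$. Its \emph{exponents} are the $g$ with $c_g\ne0$.

The mutation $\mu_k$ replaces $x_k$ by
\[
x_k'=x^{-f_k+\sum_i[-b_{ik}]_+f_i}+x^{-f_k+\sum_i[b_{ik}]_+f_i}.
\]
It negates the $k$-th row and column of $\tB$, adds $[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$ to the other entries $b_{ij}$, and keeps the $d_j$. The tori of all seeds obtained by mutations lie in one skew field $\cF$, and their intersection is $\cU=\cU(\sd)$.

We write $m\ge0$ or $m\le0$ if the inequality holds for all \emph{unfrozen} coordinates. The \emph{cluster monomials} of a seed are its $x^m$ with $m\ge0$. Thus frozen variables may be inverted.

\subsection{Degrees and tropical transformations}

The dominance order is defined by $h\preceq g$ if $h\in g+\tB\N^{\Iu}$. Its intervals are finite. A formal sum is \emph{$m$-pointed}, or pointed of \emph{degree} $m$, if it has the form $z=\sum_{n\in\N^{\Iu}}c_nx^{m+\tB n}$ with $c_0=1$. Its normalized product with $x^a$ is
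\begin{equation}\label{eq:normalized}
[x^az]:=u^{\lambda(a,m)}x^az=\sum_n c_nu^{\langle a,n\rangle}x^{a+m+\tB n}.
\end{equation}
For $\sd'=\mu_k\sd$, the tropical transformation $\phi=\phi_{\sd',\sd}$ is the bijection of $\Z^I$ given by
\[
(\phi m)_k=-m_k,\qquad (\phi m)_i=m_i+[b_{ik}]_+[m_k]_+-[-b_{ik}]_+[-m_k]_+\quad(i\ne k).
\]
Composition defines $\phi_{\ssd,\sd}$ for any two seeds. An element of $\cU$ is \emph{compatibly pointed} if it is pointed in every seed and its degrees correspond under these maps.

The seed $\sd$ is \emph{injective-reachable} if some seed $\sd[1]$ has unfrozen variables whose degrees in $\sd$ are the $-f_k$, $k\in\Iu$, modulo $\Z^{\If}$. Equivalently, $B$ has a green to red (or reddening) sequence. We use the following standard facts.

\begin{itemize}
\item[(F1)] Cluster monomials lie in $\cU$ and are bar-invariant in every seed. They are compatibly pointed and are determined by their degree in any one seed. The coefficients $c_n$ of a cluster monomial of degree $m$ depend only on $B$, on $(d_k)$, and on the unfrozen part of $m$. See \cite{BZ05,FZ07,Tran,NZ,GHKK}.

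\item[(F2)] Injective-reachability depends only on the mutation class of $B$. When it holds, every seed $\sd$ equals $\ssd[1]$ for some seed $\ssd$. The linear map $\psi$ sending $f_i$ to the degree of $x_i(\sd)$ in $\ssd$ is then a bijection that reverses the dominance orders. See \cite{Mul} and \cite[Sections 2.3 and 3.3]{QinTrop}.
\end{itemize}
The last assertion expresses that the $c$-vectors of $\ssd[1]$ with respect to $\ssd$ are the $-e_k$.

\subsection{Triangular bases}

\begin{Def}[\cite{Qin17}]
Let $\sd$ be injective-reachable. A $\kk$-basis $\{\can_m\mid m\in\Z^I\}$ of $\cU$ is \emph{triangular} with respect to $\sd$ if each $\can_m$ is $m$-pointed and bar-invariant, the basis contains the cluster monomials of $\sd$ and $\sd[1]$, and
\begin{equation}\label{eq:triangular}
[x_i\can_m]\in\can_{m+f_i}+\sum_{g\prec m+f_i}u\Z[u]\,\can_g\qquad(i\in I,\ m\in\Z^I).
\end{equation}
It is the \emph{common triangular basis} if it is triangular with respect to every seed and its elements are compatibly pointed.
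\end{Def}

Such a basis is unique \cite[Section 6]{Qin17}.

\subsection{Weights}

Fix $F\subset\Iu$, and let $\frz_F\sd$ be the seed obtained by declaring $F$ frozen. Put $f_F=\sum_{j\in F}f_j$ and $X=x^{f_F}$. We call $z$ \emph{homogeneous of weight $e$} if $XzX^{-1}=u^{2e}z$. Every monomial is homogeneous, and $y^n$ has weight $\sum_{j\in F}d_jn_j$.

For a pointed sum $z=\sum c_nx^{m+\tB n}$, let $z^\circ$ be its component of lowest weight. It consists of the terms with $n_j=0$ for all $j\in F$. Clearly $(z_1z_2)^\circ=z_1^\circ z_2^\circ$. The map $z\mapsto z^\circ$ is the freezing operator of \cite{Qin24}.

\begin{Lem}\label{lem:weights}
The weight components of $z\in\cU(\sd)$ lie in $\cU(\frz_F\sd)$. If $z$ is compatibly pointed, then $z^\circ$ is compatibly pointed in $\cU(\frz_F\sd)$, with the same degrees.
\end{Lem}

\begin{proof}
Mutations outside $F$ do not change $X$, and a decomposition of $z\in\cF$ into eigenvectors of conjugation by $X$ is unique. So the components can be computed in any seed of $\cU(\frz_F\sd)$.
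\end{proof}

\section{Construction of the basis}\label{sec:basis}

In Sections \ref{sec:basis}--\ref{sec:cat}, all seeds are injective-reachable.

\subsection{The congruence}

Call a subset of $\Z^I$ \emph{bounded} if each of its elements is dominated by one of finitely many vectors. In a bounded set, only finitely many elements lie above a given one, so we may argue by descending induction. Let $\hLP(\sd)$ be the ring of formal sums $\sum c_gx^g$, $c_g\in\hk$, with a bounded set of exponents. Write $z\equiv z'$ if all coefficients of $z-z'$ lie in $\mm$.

For $m\le0$, let $\Inj_m$ be the cluster monomial of $\sd[1]$ whose degree in $\sd$ is $m$. Put $\rho=\sum_{k\in\Iu}f_k$.

\begin{Lem}\label{lem:DT}
There is a unique $0$-pointed $\EE=\EE^{\sd}\in\hLP(\sd)$ with $\Inj_{-\rho}\EE=\EE x^{-\rho}$. It satisfies
\begin{equation}\label{eq:DT}
\Inj_m\,\EE=\EE\,x^m\qquad\text{for all }m\le0 .
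\end{equation}
\end{Lem}

\begin{proof}
Write $\EE=\sum a_ny^n$. The equation reads $x^\rho\EE x^{-\rho}=(x^\rho\Inj_{-\rho})\EE$, and $x^\rho\Inj_{-\rho}$ is $0$-pointed. So it expresses $(u^{2\langle\rho,n\rangle}-1)a_n$ in terms of the $a_{n'}$ with $n'<n$. For $n\ne0$ this factor is a unit of $\hk$. Hence there is exactly one solution with $a_0=1$.

The $\Inj_m$ commute up to powers of $u$. By comparing leading terms, these are the same powers as for the $x^m$. Therefore the operators $z\mapsto\Inj_mzx^{-m}$ on $0$-pointed series commute with each other. The operator for $m=-\rho$ has the unique fixed point $\EE$, so all of them fix $\EE$.
\end{proof}

\begin{Def}\label{def:L}
Let $\can_m=\can_m^{\sd}\in\hLP(\sd)$ be the bar-invariant $m$-pointed series with $\can_m\EE\equiv x^m$.
\end{Def}

This series exists and is unique. Indeed, the coefficient of $x^g$ in $\can_m\EE$ is the coefficient of $x^g$ in $\can_m$ plus a quantity determined by the coefficients at exponents $h\succ g$. So \eqref{eq:split} determines the coefficients of $\can_m$ one after another.

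By descending induction, each $z\in\hLP(\sd)$ has a unique expansion $z=\sum_g(z:\can_g)\can_g$ over a bounded set. We say that $\can_g$ \emph{occurs} in $z$ if $(z:\can_g)\ne0$. In that case $g$ is dominated by an exponent of $z$. If $z$ has coefficients in $\kk$, then all $(z:\can_g)$ lie in $\kk$.

\begin{Lem}\label{lem:triangular}
The relation \eqref{eq:triangular} holds, with a possibly infinite sum.
\end{Lem}

\begin{proof}
By \eqref{eq:normalized}, we have $[x_i\can_m]\EE=[x_i(\can_m\EE)]\equiv x^{m+f_i}$. Write $[x_i\can_m]=\sum c_h\can_h$, so that $c_h\in\kk$ and $c_{m+f_i}=1$. For $g\prec m+f_i$, the coefficient of $x^g$ in $\sum c_h\can_h\EE$ lies in $c_g+\sum_{h\succ g}c_h\mm$. It also lies in $\mm$. Descending induction gives $c_g\in\mm\cap\kk=u\Z[u]$.
\end{proof}

\subsection{Adjacent seeds}

Fix $\sd'=\mu_k\sd$ and $\phi=\phi_{\sd',\sd}$. Primes denote objects attached to $\sd'$. We use the weights for $F=\Iu\setminus\{k\}$, and put
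\[
V=\cU(\frz_F\sd)=\LP(\sd)\cap\LP(\sd'),\qquad
\ell_g=\begin{cases}x^g&g_k\ge0,\\ (x')^{\phi g}&g_k\le0.\end{cases}
\]
The $\ell_g$ are the cluster monomials of $V$. Each is homogeneous and bar-invariant. It is $g$-pointed in $\sd$ and $\phi g$-pointed in $\sd'$. This setting is symmetric in $\sd$ and $\sd'$.

\begin{Lem}\label{lem:rankone}
\leavevmode
\begin{enumerate}
\item The $\ell_g$ form a $\kk$-basis of $V$.
\item We have $\Inj_m^\circ=\ell_m$ for $m\le0$.
\item The series $E=\EE^\circ\in\hk[[y_k]]$ satisfies $\ell_gE\equiv x^g$ for all $g\in\Z^I$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) They are independent because their degrees are distinct. Let $\cF_0$ be the skew field generated over $\kk$ by the $x_i$, $i\ne k$. The subspaces $\cF_0x_k^r=\cF_0(x_k')^{-r}$, $r\in\Z$, are independent. So the $r$-th component of an element of $V$ is a combination of the $x^g$ with $g_k=r$, and also of the $(x')^h$ with $h_k=-r$. One of these two families consists of elements $\ell_g$.

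(2) By Lemma \ref{lem:weights} and (1), $\Inj_m^\circ$ is a finite sum $\sum_{r\ge0}c_r\ell_{m+r\tB e_k}$ with $c_0=1$, and it is $\phi m$-pointed in $\sd'$. In $\sd'$, the $r$-th term has degree $\phi m-r\tB'e_k$, which increases strictly with $r$. So the largest $r$ with $c_r\ne0$ is $0$.

(3) The lowest components of \eqref{eq:DT} give $\ell_gE=Ex^g$ for $g\le0$. The $x_i$ with $i\ne k$ commute with $E$, so this equality holds whenever $g_k\le0$. For $g=-f_k$ it reads $(1+u^{d_k}y_k)E=x_kEx_k^{-1}$, whence
\[
E=\sum_{r\ge0}\frac{(-u^{d_k})^r}{(1-u^{2d_k})\cdots(1-u^{2rd_k})}\,y_k^r\equiv1 .
\]
Now \eqref{eq:comm} gives $\ell_gE=x^gE\equiv x^g$ if $g_k\ge0$, and $\ell_gE=Ex^g\equiv x^g$ if $g_k\le0$.
\end{proof}

We say that $z\in\hLP(\sd)$ and $z'\in\hLP(\sd')$ \emph{match} if, in each weight, their components are the two Laurent expansions of one element of $V\otimes_\kk\hk$. The weights of a series are bounded below, so matching is preserved by sums and products. An element of $\cU$ matches itself by Lemma \ref{lem:weights}.

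\begin{Prop}\label{prop:mutation}
The series $\can_m$ and $\can'_{\phi m}$ match. If $z$ and $z'$ match, then $(z:\can_g)=(z':\can'_{\phi g})$ for all $g$.
\end{Prop}

\begin{proof}
\emph{Step 1: $G=\EE E^{-1}$ and $G'=\EE'(E')^{-1}$ match.} Put $P=X\Inj_{-f_F}\in\cU$. Since $E$ commutes with $X$, \eqref{eq:DT} gives $XGX^{-1}=PG$. Denote weight components by subscripts. We have $P_e\in V$, and $P_0=X\ell_{-f_F}=1$ by Lemma \ref{lem:rankone}(2). Hence
\[
G_0=1,\qquad (u^{2e}-1)\,G_e=\sum_{i=1}^{e}P_i\,G_{e-i}\quad(e>0).
\]
So $G_e\in V\otimes\hk$. The map $\phi$ fixes $-f_F$, so $\Inj'_{-f_F}=\Inj_{-f_F}$ by (F1). Thus $P'=P$, and the $G'_e$ obey the same recursion.

\emph{Step 2: $\can_m$ and $\can'_{\phi m}$ match.} Let $e_0$ be the weight of $\ell_m$, and put $Z_{e_0}=\ell_m$. For $e>e_0$, use \eqref{eq:split} to choose a $\Z[u+u^{-1}]$-combination $Z_e\in V$ of the $\ell_g$ of weight $e$ such that
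\[
Z_e+\sum_{i=1}^{e-e_0}Z_{e-i}\,G_i\in\bigoplus_g\mm\,\ell_g .
\]
In any finite combination of the $\ell_g$, a maximal $g$ is an exponent. Since $G$ is $0$-pointed, it follows by induction that the $Z_e$ involve only $\ell_g$ with $g\preceq m$. Hence the expansion of $Z=\sum_eZ_e$ in $\sd$ is $m$-pointed and bar-invariant. By construction $ZG=\ell_m+\sum_{g\prec m}c_g\ell_g$ with $c_g\in\mm$. Lemma \ref{lem:rankone}(3) gives
\[
Z\,\EE=(ZG)\,E\equiv x^m .
\]
So this expansion is $\can_m$. By Step 1, the definition of $Z$ is symmetric in the two seeds. Therefore its expansion in $\sd'$ is $\can'_{\phi m}$.

\emph{Step 3.} Let $z$ and $z'$ match, with common lowest component $\sum c_g\ell_g$. Subtracting $\sum c_g\can_g$ and $\sum c_g\can'_{\phi g}$ leaves a matching pair whose lowest weight is larger. Repeating this produces the two expansions, with the same coefficients.
\end{proof}

Apply the proposition along a mutation sequence. For any seeds $\sd,\ssd$ and any $z\in\cU$, we obtain
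\begin{equation}\label{eq:invariance}
(z:\can_g^{\sd})=(z:\can^{\ssd}_{\phi g}),\qquad
(z\can_m^{\sd}:\can_g^{\sd})=(z\can^{\ssd}_{\phi m}:\can^{\ssd}_{\phi g}),\qquad\text{where }\phi=\phi_{\ssd,\sd}.
\end{equation}

\subsection{Finiteness}

\begin{Prop}\label{prop:finite}
\leavevmode
\begin{enumerate}
\item Only finitely many $\can_g$ occur in any $z\in\cU$.
\item If $z\in\cU$ is compatibly pointed of degree $a\ge0$ in $\sd$, then $z=\can_a=x^a$.
\item For each $m$ there is $a\ge0$ such that $x^a\can_m$ is a finite combination of the $\can_g=x^g$ with $g\ge0$. In particular $\can_m\in\LP(\sd)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Take $\ssd$ and $\psi$ as in (F2), and put $g^-=\psi^{-1}\phi_{\ssd,\sd}(g)$. For $a\ge0$, both $\psi a$ and $\phi_{\ssd,\sd}(a)$ are the degree of $x^a$ in $\ssd$. So $a^-=a$.

Let $a\ge0$, and suppose that $\can_g$ occurs in $x^a\can_m$. By \eqref{eq:invariance}, we may bound its degree in both $\sd$ and $\ssd$. Since $\psi$ reverses the order, the two bounds are
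\begin{equation}\label{eq:bounds}
g\preceq a+m,\qquad g^-\succeq a+m^- .
\end{equation}
Choose $a\ge0$ with $a+m\ge0$. The element $\can_{a+m}$ does occur, and $(a+m)^-=a+m$. Thus
\begin{equation}\label{eq:key}
m^-\preceq m\qquad\text{for every }m\in\Z^I .
\end{equation}

(1) Suppose that $\can_g$ occurs in $z$. By \eqref{eq:invariance} and \eqref{eq:key},
\[
\psi^{-1}h'\preceq g^-\preceq g\preceq h
\]
for some exponent $h$ of $z$ in $\sd$ and some exponent $h'$ of $z$ in $\ssd$. So $g$ lies in a finite union of intervals.

(2) Here we can take $h=a$ and $h'=\psi a$. So $g=a$ and $z=\can_a$. This applies in particular to $z=x^a$.

(3) By \eqref{eq:bounds} and \eqref{eq:key}, if $\can_g$ occurs in $x^a\can_m$, then $m^-\preceq g-a\preceq m$. This interval is finite and independent of $a$. So for large $a$, all such $g$ satisfy $g\ge0$, and $\can_g=x^g$ by (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
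By Proposition \ref{prop:finite}(3), the series of Definition \ref{def:L} are Laurent polynomials for every seed. Matching Laurent polynomials are equal in $\cF$. So $\can_m^{\sd}=\can^{\ssd}_{\phi_{\ssd,\sd}m}$ for all $\ssd$, by Proposition \ref{prop:mutation}. Thus the $\can_m$ are compatibly pointed elements of $\cU$, and the set $\can=\{\can_m\}$ does not depend on the seed. It is a $\kk$-basis by Proposition \ref{prop:finite}(1). It contains the cluster monomials of every seed by Proposition \ref{prop:finite}(2). It satisfies \eqref{eq:triangular} in every seed by Lemma \ref{lem:triangular}.
\end{proof}

\begin{Eg}
Take $\tB=\left(\begin{smallmatrix}0&-2\\2&0\end{smallmatrix}\right)$ and $d_1=d_2=2$. Then $\EE=E(y_1)E(y_2)$, with $E$ as in Lemma \ref{lem:rankone}. Its coefficient at $y^n$ has lowest term $(-u^2)^{n_1+n_2}u^{4n_1n_2}$. Put $A_1=\sum_{r\ge0}(-1)^rx^{(-1-2r,-1)}$ and $A_2=\sum_{r\ge0}(-1)^rx^{(-1,1+2r)}$. By \eqref{eq:comm},
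\[
x^{(1,-1)}\EE\equiv x^{(1,-1)}-A_1,\qquad x^{(-1,-1)}\EE\equiv A_1-A_2,\qquad x^{(-1,1)}\EE\equiv A_2 .
\]
So $\can_{(1,-1)}=x^{(1,-1)}+x^{(-1,-1)}+x^{(-1,1)}$. This element is not a cluster monomial.
\end{Eg}

\begin{Rem}
By \eqref{eq:DT}, $[x^{m+N\rho}\Inj_{-N\rho}]=x^m(x^{N\rho}\EE x^{-N\rho})\EE^{-1}$. This tends to $x^m\EE^{-1}$ coefficientwise as $N\to\infty$. So the limit series of \cite{FL} are the $x^m\EE^{-1}$.
\end{Rem}

\section{Freezing and base changes}\label{sec:operations}

This section and the next are needed only for the categorical statement.

\subsection{Freezing}

\begin{Prop}\label{prop:freeze}
Let $\ssd=\frz_F\sd$. Then $\can_m^{\ssd}=(\can_m^{\sd})^\circ$ for all $m$.
\end{Prop}

\begin{proof}
Put $h=-\sum_{k\in\Iu\setminus F}f_k$. By Lemma \ref{lem:weights}, $(\Inj_h^{\sd})^\circ$ is compatibly pointed in $\cU(\ssd)$, with the same degrees as the cluster monomial $\Inj_h^{\ssd}$. They are equal by Proposition \ref{prop:finite}(2), applied in $\ssd[1]$. The lowest components of \eqref{eq:DT} and the uniqueness in Lemma \ref{lem:DT} now give $(\EE^{\sd})^\circ=\EE^{\ssd}$. The lowest components of \eqref{eq:main} give $(\can_m^{\sd})^\circ\,\EE^{\ssd}\equiv x^m$.
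\end{proof}

\subsection{Base changes}

\begin{Lem}\label{lem:similar}
Write $\can_m=\sum_nc_n(u)x^{m+\tB n}$. Then $c_n$ depends only on $B$, on $(d_k)$, and on the unfrozen part of $m$. Multiplying all $d_k$ by a positive integer $r$ replaces $c_n(u)$ by $c_n(u^r)$.
\end{Lem}

\begin{proof}
The recursions for $\EE$ and $\can_m$ involve only the coefficients of $\Inj_{-\rho}$ and the pairing $\langle\ ,\ \rangle$, which ignores frozen coordinates. So the first claim follows from (F1). The substitution $u\mapsto u^r$ maps the torus for $\lambda$ to the torus for $r\lambda$. It preserves cluster monomials, bar-invariance and congruences. This gives the second claim.
\end{proof}

We recall two operations from \cite[Section 4]{Qin24}. Let $\cR$ be the quantum torus of the frozen variables. Suppose that $\sd$ and $\sd'$ have the same $B$ and $(d_k)$. A \emph{variation map} is a linear map $\var:\Z^I\to\Z^{I'}$ that preserves the unfrozen coordinates and the skew forms and satisfies $\var\tB=\tB'$. It induces a homomorphism of quantum tori. We call $(\cU',\can')$ a \emph{base change} of $(\cU,\can)$ if $\var$ induces $\cR'\otimes_{\cR}\cU\simeq\cU'$ and $\can'$ consists of the normalized products of frozen monomials with elements of $\var(\can)$.

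A \emph{quantization change} keeps $\tB$, replaces $\lambda$, and rescales $u$ in the coefficients $c_n$ by the ratio $d'_k/d_k$. This ratio is constant on each connected component of $B$. In \cite{Qin24} a single ratio is used. In general the coefficients of $\Inj_m$, and hence those of $\EE$ and $\can_m$, are products over the components, and each factor is rescaled separately.

\begin{Prop}\label{prop:basechange}
If $\sd$ and $\sd'$ have the same principal part, then $(\cU,\can)$ and $(\cU',\can')$ are related by two base changes and one quantization change.
\end{Prop}

\begin{proof}
Let $\sd^{\mathrm{prin}}$ have the matrix $\left(\begin{smallmatrix}B\\ \mathrm{Id}\end{smallmatrix}\right)$, with a frozen vertex $k^*$ for each $k\in\Iu$. Define $\var(f_k)=f_k$ and $\var(f_{k^*})=\sum_{j\in\If}b_{jk}f_j$. Quantize $\sd^{\mathrm{prin}}$ by pulling back $\lambda$. Then $\var$ is a variation map, and $\var(\can_m)=\can_{\var m}$ by Lemma \ref{lem:similar}. The same lemma gives $[x^p\can_m]=\can_{m+p}$ for frozen $p$. So both algebras are free over their frozen tori, with bases $\{\can_m\mid m\in\Z^{\Iu}\}$ that correspond under $\var$. Hence $\var$ is a base change.

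Do the same for $\sd'$. The two seeds with principal coefficients differ only in their skew forms, and Lemma \ref{lem:similar} relates their bases by a quantization change.
\end{proof}

\section{Monoidal categorifications}\label{sec:cat}

Let $\cC$ be an abelian monoidal category with objects of finite length, an exact tensor product, and a grading shift. Let $K(\cC)$ be its Grothendieck ring, with scalars extended to $\kk$.

\begin{Def}[{\cite[Section 5.2]{Qin24}}]
The category $\cC$ \emph{categorifies $(\cU,\can)$ after localization} if $K(\cC)$ is identified with a subalgebra of $\cU$ such that:
\begin{enumerate}
\item the classes of the simple objects lie in $u^{\Z}\can$;
\item each cluster monomial with nonnegative frozen exponents is the class of a simple object, up to $u^\Z$;
\item inverting the frozen variables in $K(\cC)$ gives $\cU$.
\end{enumerate}
In this case $\cC$ \emph{quasi-categorifies} every pair related to $(\cU,\can)$ by base changes, quantization changes and localization at frozen variables.
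\end{Def}

Suppose that $\cC$ categorifies $(\cU(\sd),\can)$ after localization. Fix $F\subset\Iu$ and $\ssd=\frz_F\sd$. Let $\cC_F$ be the full subcategory of objects all of whose composition factors have homogeneous classes. It is closed under subquotients, extensions and shifts.

\begin{Prop}\label{prop:subcategory}
The category $\cC_F$ is monoidal, and it categorifies $(\cU(\ssd),\can^{\ssd})$ after localization.
\end{Prop}

\begin{proof}
By (1) and (3), each $\can_m$ becomes the class of a simple object after multiplication by a frozen monomial and a power of $u$. So the structure constants of $\can$ lie in $\N[u^{\pm1}]$. By Proposition \ref{prop:finite}(3), so do the Laurent coefficients of each $\can_m$; compare \cite[Proposition 2.2]{HL}. Thus no monomial cancels when we sum over the composition factors of an object. If an object has a homogeneous class, then so do its composition factors. Hence $\cC_F$ is closed under tensor products.

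A homogeneous $\can_m$ equals $\can_m^\circ$, which is $\can_m^{\ssd}$ by Proposition \ref{prop:freeze}. This gives (1) for $\cC_F$. A cluster monomial of $\cU(\ssd)$ with nonnegative frozen exponents is a homogeneous cluster monomial of $\cU(\sd)$. This gives (2).

For (3), it suffices to show that $\can_{m+Nf_F}$ is homogeneous for each $m$ and large $N$. Write $\can_m=\sum c_nx^{m+\tB n}$. By positivity,
\[
[X^N\can_m]=\sum_nc_nu^{N\langle f_F,n\rangle}x^{m+Nf_F+\tB n}
\]
is $\can_{m+Nf_F}$ plus a Laurent polynomial with coefficients in $\N[u^{\pm1}]$. For large $N$, the coefficients with $\langle f_F,n\rangle>0$ lie in $u\N[u]$. The corresponding coefficients of $\can_{m+Nf_F}$ then lie in $u\N[u]$ as well. They are bar-invariant, so they vanish.
\end{proof}

\section{Applications: cluster algebras from Lie theory}\label{sec:Lie}

\subsection{Seeds from words}\label{sec:words}

Let $\xi=(\xi_1,\dots,\xi_l)$ be a word in the index set of $C$. Let $k^+$ be the next position after $k$ with the letter $\xi_k$, or $\infty$ if there is none. The seed $\dot\sd(\xi)$ has vertices $1,\dots,l$, and $k$ is unfrozen if $k^+<\infty$. Its nonzero entries are
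\begin{equation}\label{eq:word}
b_{jk}=\begin{cases}
1&k=j^+,\\
-1&j=k^+,\\
C_{\xi_j\xi_k}&j<k<j^+<k^+,\\
-C_{\xi_j\xi_k}&k<j<k^+<j^+.
\end{cases}
\end{equation}
Let $B(\xi)$ be its principal part. Reversing $\xi$ negates $B(\xi)$, up to relabeling. The seeds from Lie theory are described in the literature as follows.

\begin{itemize}
\item[(a)] A double Bott--Samelson cell has a seed $\dot\sd(\mathbf i)$, or $\ddot\sd(\mathbf i)$ in the decorated case, where $\mathbf i$ is a word with signed letters \cite{SW}. The seed $\ddot\sd(\mathbf i)$ has one more frozen vertex for each letter, at the left end. Swapping adjacent letters of opposite signs is a mutation or a relabeling \cite[Proposition 3.7]{SW}. The sign of the first letter does not affect $\dot\sd(\mathbf i)$. So $\dot\sd(\mathbf i)$ is mutation equivalent to some $\dot\sd(\xi)$. These seeds have green to red sequences \cite[Theorem 4.1]{SW}.

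\item[(b)] The seeds of $G$, double Bruhat cells, $N(w)$ and $N^w$ are among those in (a) \cite{BZ05,GLS,GY}. Sign conventions do not matter, since negating $\mathbf i$ negates $\tB$. The rectangular seed of $\mathrm{Gr}(r,n)$ \cite{Scott} has the principal part $B(\xi)$, where $\xi=(1,\dots,r-1)^{n-r}$ in type $A$.

\item[(c)] The braid variety of a word $\xi$ has a seed given by its left inductive weave, and this seed has a green to red sequence \cite[Section 8]{CGGLSS}. If a reduced word for $w_0$ is placed in front of $\xi$, the principal part becomes $B(\xi)$ \cite[Corollary 4.42, Proposition 5.7]{CGGLSS}. Deleting the first letter of a word either leaves the seed unchanged, or freezes some vertices and removes a frozen one \cite[Lemma 4.44]{CGGLSS}. Open Richardson and positroid varieties are braid varieties; see \cite{CGGSSS} for the comparison of their cluster structures.
\end{itemize}
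Thus every seed from Lie theory is injective-reachable. After mutations, its principal part is a principal submatrix of some $B(\xi)$.

We also use the categorification of symmetric quantum unipotent cells.

\begin{Thm}[{\cite{KKKO}, \cite[Section 3]{KK}}]\label{thm:KKKO}
Let $C$ be symmetric, and let $\xi$ be a reduced word. There is a quantum seed with principal part $B(\xi)$ whose upper cluster algebra, with its common triangular basis, is categorified after localization by a full monoidal subcategory $\cC$ of the finite-dimensional graded modules over the symmetric quiver Hecke algebras over $\mathbb C$. The category $\cC$ is closed under subquotients, extensions and shifts.
\end{Thm}

Here $\cC$ is the category $\cC_w$ of \cite{KKKO}, where $w$ is given by $\xi$ or its reverse according to the sign convention.

\subsection{Proof of Theorem \ref{thm:main}}

The seed $\sd$ is injective-reachable, so Theorem \ref{thm:basis} gives the first statement.

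Let $C$ be symmetric. Mutations do not change $(\cU,\can)$, so we may assume that the principal part of $\sd$ is a principal submatrix of $B(\xi)$. Following \cite{Qin24}, add a letter $c$ with $C_{ac}=C_{ca}=-2$ for all old letters $a$, and put
\[
\widetilde\xi=(c,\xi_1,c,\xi_2,\dots,c,\xi_l,c).
\]
The new Weyl group is the free product of the old one with $\Z/2\Z$, so $\widetilde\xi$ is reduced. By \eqref{eq:word}, $B(\xi)$ is a principal submatrix of $B(\widetilde\xi)$.

Let $\widetilde\sd$ and $\cC$ be given by Theorem \ref{thm:KKKO} for $\widetilde\xi$. For a suitable $F$, the seed $\frz_F\widetilde\sd$ has the same principal part as $\sd$. In particular it is injective-reachable. By Propositions \ref{prop:subcategory} and \ref{prop:basechange}, $\cC_F$ quasi-categorifies $(\cU(\sd),\can)$.

To see that $\cC_F$ is not semisimple, we use the affinization of \cite{KKKO}. Let $M\in\cC_F$ be the simple module of a frozen variable. It is a module over a quiver Hecke algebra with $r>0$ polynomial generators. Their sum $p$ is central of positive degree, so it kills every semisimple object. Let $\epsilon$ have degree $2$. The relations of a symmetric quiver Hecke algebra are preserved when $\epsilon$ is added to every polynomial generator. This makes $M\otimes\mathbb C[\epsilon]/(\epsilon^2)$ an extension of $M$ by a shift of $M$. It lies in $\cC_F$, and $p$ acts on it by $r\epsilon\ne0$.\qed

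\subsection{Partial compactifications}

Let $\overline\cU\subset\cU$ consist of the elements whose expansions contain no negative power of a frozen variable. This is the algebra relevant to $G$ and $N(w)$. Its identification with the quantized coordinate ring of $G$ is assumed in \cite{Qin24} and proved in \cite{QY}. The following argument is that of \cite{Qin24}, after \cite{GHKK,Cao}. We include a direct verification.

\begin{Prop}\label{prop:compact}
For the seeds $\dot\sd(\mathbf i)$ and $\ddot\sd(\mathbf i)$, the set $\can\cap\overline\cU$ is a basis of $\overline\cU$.
\end{Prop}

\begin{proof}
Fix a frozen vertex $j$. The exchange binomials are not divisible by $x_j$, so the order of an element of $\cU$ at $x_j=0$ does not depend on the seed. Suppose that some seed has $b_{jk}\ge0$ for all $k\in\Iu$. In that seed, $h\preceq g$ implies $h_j\ge g_j$. If $\can_g$ occurs in $z\in\overline\cU$, every exponent of $\can_g$ is dominated by an exponent of $z$. So $\can_g$ is regular at $x_j=0$. It therefore suffices to find such a seed for each $j$.

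Reversing and negating $\mathbf i$ exchanges the left and right frozen vertices of $\ddot\sd(\mathbf i)$. So by (a), we may assume that $j$ is a frozen vertex of $\dot\sd(\xi)$. Let $k_1<\dots<k_r=j$ be the positions of the letter $a=\xi_j$, and mutate at $k_1,\dots,k_{r-1}$ in this order. The $k_i$ form a path, and each mutation takes place at a source of this path. At the end $b_{j,k_{r-1}}=1$, and $b_{j,k_i}=0$ for $i<r-1$.

Let $p$ be unfrozen with $\xi_p\ne a$, and put $\gamma=-C_{a\xi_p}\ge0$. Let $\alpha\le\beta$ count the letters $a$ before $p$ and before $p^+$. By \eqref{eq:word}, initially $b_{k_i,p}=\gamma(\delta_{i\beta}-\delta_{i\alpha})$. The mutation at $k_i$ adds $\min(b_{k_i,p},0)$ to $b_{k_{i+1},p}$ and leaves the later entries unchanged. So a negative entry $-\gamma$ at $k_\alpha$ is carried along the path until it cancels at $k_\beta$. At the end $b_{jp}\ge0$.
\end{proof}

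Since quasi-categorification allows localization, both statements of Theorem \ref{thm:main} hold for these algebras $\overline\cU$ as well.

\end{document}
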